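\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Sy}{\mathcal S}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vcost}{vcost}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\id}{id}

\title[A cubic lower bound for Abel equations]{A cubic lower bound for the number of isolated periodic solutions of trigonometric equation $\dot{x}=\sum^m_{i=0}a_i(t)x^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized Abel equation $\dot x=\sum_{i=0}^m a_i(t)x^i$ whose coefficients are trigonometric polynomials of degree at most $n$. Lins Neto and Ilyashenko asked how many isolated periodic solutions it can have in terms of the degrees. For fixed $m$, the lower bounds in the literature are linear in $n$. We prove that already for $m=3$ there can be $cn^3$ hyperbolic periodic solutions, where $c>0$ is an absolute constant. For all $m\geq3$ and $n\geq4$ there can be $cm^3n^3$, and for $m\geq 4$ the equation can be taken monic. The proof realizes scalar switching systems with rational coefficients as limits of Abel equations. In such systems one polynomial can be evaluated on many disjoint intervals while its degree is counted only once. We combine this with a summation identity for Chebyshev polynomials.
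\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

The subject of this paper is the generalized Abel equation
\begin{align}\label{eq1}
\dot x=\frac{dx}{dt}=S(x,t)=\sum_{i=0}^m a_i(t)x^i,\qquad x\in\R,
\end{align}
with smooth $2\pi$-periodic coefficients. A solution is {\em periodic} if it exists on $[0,2\pi]$ and $x(0)=x(2\pi)$. It is {\em hyperbolic} if the return map $x(0)\mapsto x(2\pi)$ has derivative different from $1$ at it. Hyperbolic periodic solutions are isolated.

Counting the isolated periodic solutions of \eqref{eq1} is known as the Smale--Pugh problem. It is a one-dimensional model of Hilbert's 16th problem. Several classes of planar systems, among them quadratic systems near a focus, reduce to it (see Cherkas \cite{Che} and Lins Neto \cite{LN}).

For $m\leq2$ there are at most $m$ isolated periodic solutions, but for $m\geq 3$ no bound depends on $m$ alone \cite{LN}. Most upper bounds therefore rest on a sign hypothesis. This may concern the leading coefficient (Pliss \cite{Pli}, Lloyd \cite{Llo}) or a linear combination of the coefficients (\'Alvarez, Gasull and Giacomini \cite{AGG}). Huang and Liang \cite{HL} proved that there are at most $m$ isolated periodic solutions when $S$ has alternating signs on $m$ lines $x=\mathrm{const}$. When $a_m\equiv1$, Ilyashenko \cite{Ily00} gave a bound that depends on the size of the coefficients.

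The question behind these criteria, raised by Lins Neto \cite{LN} and Ilyashenko \cite{Ily02}, is what happens with no hypothesis on signs or sizes. Let $\T_n$ be the space of real trigonometric polynomials of degree at most $n$. Define
\[
\mathcal H(m,n)=\sup\big\{\text{number of isolated periodic solutions of \eqref{eq1}}:\ a_0,\dots,a_m\in\T_n\big\}.
\]
How does $\mathcal H(m,n)$ grow?

The known lower bounds for $m=3$ come from the subfamily $\dot x=A(t)x^3+B(t)x^2$. Lins Neto obtained $n$ solutions, and his bound was improved by \'Alvarez, Gasull and Yu \cite{AGY}. Huang, Torregrosa and Villadelprat \cite{HTV} obtained $2(\deg A+\deg B)-1$ solutions, which gives $\mathcal H(3,n)\geq4n-1$. When $A,B\in\T_1$, the exact number is three (Yu, Huang and Liu \cite{YHL}). See Gasull \cite{Gas} for a survey. To our knowledge, every lower bound in the literature is linear in $n$ for fixed $m$, and so is comparable to the number of parameters.

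For planar polynomial vector fields there has been much recent progress. A uniform bound in each degree has been announced in \cite{OAI}. Liu, Qin and Sun \cite{LQS} constructed fields of degree $d$ with order $d^{2.221}$ limit cycles, and Lundberg \cite{Lun} reached order $d^4$. These two constructions let the degree grow in both variables, and they give no bound for Abel equations.

Our main result concerns equations that are only cubic in $x$.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ such that, for every $n\geq1$, some Abel equation
\[
\dot x=a_3(t)x^3+a_2(t)x^2+a_1(t)x+a_0(t),\qquad a_0,\dots,a_3\in\T_n,
\]
has at least $cn^3$ hyperbolic periodic solutions. In particular, $\mathcal H(3,n)\geq cn^3$.
\end{thm}

This family has $8n+4$ parameters, so the number of solutions exceeds the number of parameters by a factor of order $n^2$. When $m$ also grows, the bound is cubic in each degree.

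\begin{thm}\label{thm2}
There is an absolute constant $c>0$ such that, for all $m\geq3$ and $n\geq4$, some equation \eqref{eq1} with coefficients in $\T_n$ has at least $cm^3n^3$ hyperbolic periodic solutions. In particular, $\mathcal H(m,n)\geq cm^3n^3$.
\end{thm}

A monic equation with $m=3$ has at most three isolated periodic solutions \cite{Pli}. For larger $m$ the situation is different.

\begin{cor}\label{cor1}
For $m\geq4$ and $n\geq4$, the equation in Theorem \ref{thm2} can be chosen with $a_m\equiv1$, after decreasing $c$ by an absolute factor.
\end{cor}

\begin{rem}
Our equations use all four coefficients, and we claim nothing new for the subfamily $\dot x=Ax^3+Bx^2$. We also do not decide whether $\mathcal H(3,n)$ is bounded by a polynomial in $n$. Theorem \ref{thm1} shows that any such polynomial has degree at least three.
\end{rem}

The proof of Theorem \ref{thm1} has three ingredients. Let $D$ be an integer proportional to $n$.

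The first is that Abel equations of degree $O(D)$ approximate every switching system
\[
Y'=a(\tau)\ \text{ for }Y<0,\qquad Y'=b(\tau)\ \text{ for }Y>0,
\]
where $a,b$ are rational functions with $O(D)$ poles. The transition maps of these systems can be composed and patched together, and their degrees add.

The second is an identity. On each of $D$ intervals, a function with $D^2-1$ simple zeros equals a polynomial of degree $D+1$ in $\cos D\theta$, minus a sum of $D$ elementary terms. The same elementary terms serve all the intervals.

The third ingredient is the decisive one. It places a copy of an arbitrary polynomial of degree $O(D)$ on each of the $D$ intervals with total degree $O(D)$, rather than $O(D^2)$. Together these give about $D\cdot D^2$ periodic solutions.

Several ideas come from earlier work. Passing to a switching system is a regularization in the sense of Filippov \cite{Fil}, and it is close to the entry--exit description of canard cycles by Dumortier and Roussarie \cite{DR}. Abel equations with two rational invariant curves were studied by Bravo, Calder\'on and Ojeda \cite{BCO}. Adding first variations of conjugated elementary maps is the method of \cite{LQS}. A Melnikov function whose zeros multiply while degrees add appears in \cite{Lun}, where it comes from a Poisson integral. Our Chebyshev function is a superoscillation in the sense of Berry \cite{Ber}. Finally, the step from Theorem \ref{thm1} to Theorem \ref{thm2} adapts Lundberg's shear \cite[Lemma 6]{Lun}. No result of these papers is used in the proofs.

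In Section 2 we introduce switching systems and the rules for combining them. Theorem \ref{thm1} is proved in Section 3. Theorem \ref{thm2} and Corollary \ref{cor1} are proved in Section 4.

\section{Preliminaries}

Throughout, $C$ denotes an absolute constant that may change from line to line. For $E,F\subset\R$, we write $E<F$ if every point of $E$ is smaller than every point of $F$.

We say that \eqref{eq1} has {\em $r$ alternations} if there are initial values $x_0<\dots<x_r$ whose solutions exist on $[0,2\pi]$ and whose displacements $x(2\pi)-x(0)$ are non-zero with alternating signs. This property persists under perturbations of $S$ that are small on a suitable compact set.

\begin{lem}\label{lem1}
If \eqref{eq1} has $r$ alternations, then $\dot x=S(x,t)+\mu$ has at least $r$ hyperbolic periodic solutions for some arbitrarily small $\mu$.
\end{lem}

\begin{proof}
For small $\mu$ the alternations persist, and every solution starting in $[x_0,x_r]$ is trapped between the two extreme ones. So the displacement $\Delta(x,\mu)$ is defined on $[x_0,x_r]$ and vanishes in each interval $(x_{i-1},x_i)$. The variational equation gives $\partial\Delta/\partial\mu>0$, so $\{\Delta=0\}$ is a smooth curve. By Sard's theorem, almost every $\mu$ is a regular value of the projection of this curve to the $\mu$-axis. For such $\mu$, all zeros of $\Delta(\cdot,\mu)$ are simple.
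\end{proof}

\subsection{Switching systems}

Let $a,b$ be integrable on an interval $I\subset\R$. A {\em trajectory} of $(a,b)$ is an absolutely continuous function $Y$ such that, almost everywhere,
\begin{align}\label{eq2}
Y'=(1-\omega)a+\omega b.
\end{align}
Here $\omega:I\to[0,1]$ is measurable, $\omega=0$ on $\{Y<0\}$, and $\omega=1$ on $\{Y>0\}$. A trajectory has finite limits at both ends of $I$. We call them its {\em start} and its {\em end}. Trajectories with a given start need not be unique.

\begin{lem}\label{lem2}
Let $a_k\to a$ and $b_k\to b$ in $L^1(I)$. Let $Y_k$ be absolutely continuous functions with bounded starts and
\[
Y_k'=(1-\omega_k)a_k+\omega_kb_k,\qquad 0\leq\omega_k\leq1.
\]
Assume that for each $\delta>0$ the suprema of $\omega_k$ on $\{Y_k\leq-\delta\}$ and of $1-\omega_k$ on $\{Y_k\geq\delta\}$ tend to $0$. Then a subsequence of $Y_k$ converges uniformly to a trajectory of $(a,b)$.
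\end{lem}

\begin{proof}
We have $|Y_k'|\leq|a_k|+|b_k|$, and the right-hand side converges in $L^1$. Hence the $Y_k$ are bounded and equicontinuous on the closure of $I$ in $[-\infty,+\infty]$. Pass to a subsequence along which $Y_k\to Y$ uniformly and $\omega_k\to\omega$ weakly-$*$ in $L^\infty$. The integrated equation passes to the limit and gives \eqref{eq2}.

On $\{Y\leq-2\delta\}$ we have $\omega_k\to0$ uniformly, so $\omega=0$ there. Likewise $\omega=1$ on $\{Y\geq2\delta\}$. Since $\delta$ is arbitrary, $Y$ is a trajectory.
\end{proof}

A {\em system} is a pair $\Sy=(a,b)$ of real rational functions on $I=\R$ that have no real poles and are $O(\tau^{-2})$ at infinity. Its {\em degree} is the larger of the numbers of complex poles of $a$ and of $b$, counted with multiplicity. The next lemma links systems to Abel equations.

\begin{lem}\label{lem3}
Let $\Sy$ be a system of degree at most $d$, where $d\geq1$, and let $y_0<\dots<y_r$. Suppose that for each $i$ all trajectories starting at $y_i$ end strictly on one and the same side of $y_i$, and that these sides alternate with $i$. Then some Abel equation with coefficients in $\T_{4d}$ has $r$ alternations.
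\end{lem}

\begin{proof}
Put $\tau=-\cot(t/2)$ for $0<t<2\pi$, so that $d\tau=\frac12(1+\tau^2)\,dt$. A polynomial in $\tau$ of degree at most $2k$, divided by $(1+\tau^2)^k$, belongs to $\T_k$. Therefore
\[
a(\tau)\,d\tau=\frac{P_a(t)}{Q_a(t)}\,dt,\qquad b(\tau)\,d\tau=\frac{P_b(t)}{Q_b(t)}\,dt,
\]
with $P_a,P_b,Q_a,Q_b\in\T_d$ and $Q_a,Q_b>0$ everywhere. For $\lambda>0$ consider
\begin{align}\label{eq3}
\frac{d}{dt}\log w=\lambda\,\frac{P_a+P_bw}{Q_a+Q_bw},\qquad w>0.
\end{align}
The right-hand side is bounded, so all solutions exist on $[0,2\pi]$. The function $Y=\lambda^{-1}\log w$ satisfies
\[
\dot Y=(1-\omega)\frac{P_a}{Q_a}+\omega\frac{P_b}{Q_b},\qquad \omega=\frac{Q_be^{\lambda Y}}{Q_a+Q_be^{\lambda Y}}.
\]
By Lemma \ref{lem2}, for all large $\lambda$ the solutions with $w(0)=e^{\lambda y_i}$ have displacements of alternating signs. Fix such a $\lambda$.

These signs persist under a small change of $Q_a,Q_b$ in $\T_d$. So we may assume that $e^{idt}Q_a$ and $e^{idt}Q_b$ are coprime polynomials in $e^{it}$ of exact degree $2d$. The linear map
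\[
\T_d\times\T_d\to\T_{2d},\qquad (u,v)\mapsto uQ_a+vQ_b,
\]
then has the one-dimensional kernel spanned by $(Q_b,-Q_a)$. Its domain and target have dimensions $4d+2$ and $4d+1$, so it is onto. Choose $u,v\in\T_d$ with $uQ_a+vQ_b=1$, and set
\[
U=Q_ax+v,\qquad V=u-Q_bx,\qquad\text{so that}\qquad Q_bU+Q_aV=1.
\]
Consider the equation
\begin{align}\label{eq4}
\dot x=U\,\partial_tV-V\,\partial_tU+\lambda\,UV\,(P_aV+P_bU).
\end{align}
It has degree at most three in $x$, and its coefficients lie in $\T_{4d}$.

For each $t$, the function $w=U/V$ maps the interval $-v/Q_a<x<u/Q_b$ increasingly onto $(0,\infty)$. It satisfies $\partial_xw=V^{-2}$ and $V=(Q_a+Q_bw)^{-1}$. Along \eqref{eq4} we get
\[
\dot w=\frac{\dot x+V\partial_tU-U\partial_tV}{V^2}=\lambda w\,(P_aV+P_bU)=\lambda w\,\frac{P_a+P_bw}{Q_a+Q_bw},
\]
which is \eqref{eq3}. The change of variables is increasing and $2\pi$-periodic. Hence \eqref{eq4} has $r$ alternations.
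\end{proof}

We say that a system {\em realizes $f$ on $K$ with error $\eta$} if every trajectory starting at a point $y\in K$ ends within distance $\eta$ of $f(y)$.

Let $\Sy_0,\dots,\Sy_r$ be systems and let $\tau_1<\dots<\tau_r$. A {\em chain} is a function $Y$ with two properties:
\begin{itemize}
\item it is a trajectory of $\Sy_0$ on each component of $\R\setminus\{\tau_1,\dots,\tau_r\}$;
\item for each $i\geq1$, the values $Y(\tau_i-)$ and $Y(\tau_i+)$ are the start and the end of a trajectory of $\Sy_i$.
\end{itemize}
We say that $\Sy_i$ is {\em inserted} in $\Sy_0$ at time $\tau_i$. When $\Sy_0=(0,0)$, a chain just applies $\Sy_1,\dots,\Sy_r$ in succession.

\begin{lem}\label{lem4}
Let $K$ be compact, let $f:K\to\R$ be continuous, and let $\eta>0$. Suppose that every chain starting at $y\in K$ ends within $\eta$ of $f(y)$. Then some system of degree at most $\sum_{i=0}^r\deg\Sy_i$ realizes $f$ on $K$ with error $2\eta$.
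\end{lem}

\begin{proof}
For $\delta>0$ let
\[
\Sy^\delta(\tau)=\Sy_0(\tau)+\sum_{i=1}^r\frac1\delta\,\Sy_i\Big(\frac{\tau-\tau_i}{\delta}\Big).
\]
Its degree satisfies the stated bound, and its $L^1$ norm is bounded independently of $\delta$. Suppose that the conclusion fails along a sequence $\delta\to0$, for trajectories $Y_\delta$ whose starts converge to some $y\in K$.

Restrict $Y_\delta$ to $|\tau-\tau_i|\leq\sqrt\delta$, use the variable $(\tau-\tau_i)/\delta$, and extend the result to $\R$ by constants. This gives a trajectory of a pair that tends to $\Sy_i$ in $L^1(\R)$. Similarly, the restriction of $Y_\delta$ to each remaining interval, extended by constants, is a trajectory of a pair that tends to the corresponding restriction of $\Sy_0$.

Apply Lemma \ref{lem2} to these $2r+1$ pieces. Along a subsequence, the ends of $Y_\delta$ converge to the end of a chain starting at $y$. That end lies within $\eta$ of $f(y)$. Since $f$ is continuous, this is a contradiction.
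\end{proof}

\subsection{The cost of a map}

\begin{defn}
Let $f$ be continuous on an open set $U\subset\R$. We write $\cost f\leq d$ if, for every compact $K\subset U$ and every $\eta>0$, some system of degree at most $d$ realizes $f$ on $K$ with error $\eta$.
\end{defn}

The bound $d$ does not depend on $K$ or $\eta$, although the system does. Restricting a map does not increase its cost.

\begin{lem}\label{lem5}
The following statements hold.
\begin{itemize}
\item[(i)] Translations have cost at most $2$, and $\cost(g\circ f)\leq\cost f+\cost g$.
\item[(ii)] If $U=U_1\cup U_2$ with open sets $U_1<U_2$, and $f(U_1)<f(U_2)$, then
\[
\cost f\leq\cost f|_{U_1}+\cost f|_{U_2}+16.
\]
\item[(iii)] Let $a,b$ be quotients of polynomials of degree at most $d$, finite and negative on $[\alpha,\beta]$. Let $\alpha=\tau_0<\tau_1<\dots<\tau_{r+1}=\beta$, and let $g_i$ be the transition map of $(a,b)$ from time $\tau_i$ to time $\tau_{i+1}$. Then, on any open set where it is defined, the map
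\[
f=g_r\circ f_r\circ g_{r-1}\circ\dots\circ g_1\circ f_1\circ g_0
\]
satisfies $\cost f\leq 2d+10+\sum_{i=1}^r\cost f_i$.
\end{itemize}
\end{lem}

In (iii), trajectories are strictly decreasing and so meet $0$ at most once. Hence each $g_i$ is a well-defined continuous map of $\R$. The important point is that $d$ is counted only once, however large $r$ is.

\begin{proof}
Let $\varphi(\tau)=1/(\pi(1+\tau^2))$.

(i) The system $(L\varphi,L\varphi)$ has degree at most $2$ and translates every point by $L$. For the composition, realize $g$ on a compact neighbourhood of $f(K)$. Then realize $f$ on $K$ with a sufficiently small error, and apply Lemma \ref{lem4} with $\Sy_0=(0,0)$.

(ii) The system $(0,L\varphi)$ fixes the points $y<0$ and translates the points $y>\max(0,-L)$ by $L$. Put $K_i=K\cap U_i$; we may assume that both sets are non-empty. Choose $z,z'$ with $K_1<\{z\}<K_2$ and $f(K_1)<\{z'\}<f(K_2)$. Take $\eta$ smaller than the distance from $z'$ to $f(K)$, and let $\Sy_i=(a_i,b_i)$ realize $f$ on $K_i$ with error $\eta$.

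The system $\Sy_1$ translates all sufficiently large points by $\int b_1$. The system $\Sy_2$ translates all sufficiently negative points by $\int a_2$. For large $L$, put $L'=L+\int b_1-\int a_2$ and carry out the following steps:
\begin{enumerate}
\item raise the points above $z$ by $L$, and fix those below $z$;
\item apply $\Sy_1$;
\item translate by $-L-\int b_1$;
\item apply $\Sy_2$;
\item translate by $L'$;
\item lower the points above $z'+L'$ by $L'$, and fix those below $z'$.
\end{enumerate}
After step (4), a point $y\in K_1$ is within $\eta$ of $f(y)-L'$, and a point $y\in K_2$ is within $\eta$ of $f(y)$. So after step (6), every $y\in K$ is within $\eta$ of $f(y)$. Steps (1) and (6) each use three systems of degree $2$, and steps (3) and (5) each use one. Lemma \ref{lem4} gives the bound.

(iii) Write $a=P/Q$ in lowest terms, and put
\[
a_k=\frac{PQ}{Q^2+k^{-1}(1+\tau^2)^{d+1}}.
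\]
Define $b_k$ in the same way. Then $(a_k,b_k)$ is a system of degree at most $2d+2$, and it tends to $(a,b)$ uniformly on $[\alpha,\beta]$.

Fix a compact set $K$ in the domain of $f$. Let $K_i$ be a compact neighbourhood, in the domain of $f_i$, of the set of arguments of $f_i$ reached from $K$. At time $\tau_i$, insert in $(a_k,b_k)$ a system of degree at most $\cost f_i$ that realizes $f_i$ on $K_i$ with error $1/k$.

It remains to neutralize the times outside $[\alpha,\beta]$. Choose $T>\max(|\alpha|,|\beta|)$ with $\int_{|\tau|>T}(|a_k|+|b_k|)<1/k$. At the times $-T,\alpha,\beta,T$, insert translations by
\[
-L,\qquad L-\int_{-T}^{\alpha}a_k,\qquad -L,\qquad L-\int_{\beta}^{T}a_k,
\]
respectively. If $L$ is large enough, depending on $k$ and $K$, every chain starting in $K$ is negative on $(-T,\alpha)$ and on $(\beta,T)$. Hence $Y(\alpha+)$ is within $1/k$ of its start, and $Y(\beta-)$ is within $1/k$ of its end.

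By Lemma \ref{lem2}, the transitions of $(a_k,b_k)$ over $[\tau_i,\tau_{i+1}]$ converge to $g_i$ uniformly on bounded sets. By induction on $i$, we have $Y(\tau_i-)\in K_i$ for large $k$, and the ends of the chains converge to $f$ uniformly on $K$. Lemma \ref{lem4} completes the proof.
\end{proof}

Call a function on an interval {\em elementary} if it has the form $B\circ A^{-1}$, where $A'$ and $B'$ have no zeros or poles on the relevant interval and are quotients of polynomials of degree at most $4$. This class is stable under inversion, and under non-constant affine changes of the argument or of the value. It contains the identity and the following functions, where $\tau>0$:
\begin{align*}
&\exp: && A=\log\tau, && B=\tau;\\
&\cosh\ \text{on }(0,\infty): && A=\log\tau, && B=\tfrac12(\tau+\tau^{-1})\quad(\tau>1);\\
&\cos\ \text{on }(0,\pi): && A=2\arctan\tau, && B=\frac{1-\tau^2}{1+\tau^2}.
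\end{align*}

\begin{lem}\label{lem6}
An increasing composition of $k$ elementary functions has cost at most $Ck$, and so has its inverse.
\end{lem}

\begin{proof}
After inserting sign changes between the factors, we may assume that each factor is increasing. So it suffices to treat one increasing function $B\circ A^{-1}$. Replacing $\tau$ by $-\tau$ if necessary, we have $A',B'>0$.

Take $(a,b)=(-B',-A')$ on a compact subinterval $[\alpha,\beta]$, and let $A(\alpha)<u<A(\beta)$. The trajectory starting at $u-A(\alpha)$ equals $u-A(\tau)$ until it vanishes. Afterwards it equals $B(A^{-1}(u))-B(\tau)$. So the transition map is $B\circ A^{-1}$ up to two translations. Now apply Lemma \ref{lem5}(i) and Lemma \ref{lem5}(iii) with $r=0$.
\end{proof}

\subsection{The cost of a vector field}

We identify a vector field on an open set $U\subset\R$ with a continuous function $V:U\to\R$. For a $C^1$ map $\chi$ with $\chi'\neq0$, its pull-back is
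\[
\chi^*V=\frac{V\circ\chi}{\chi'}.
\]
By an {\em embedding} of $U$ we mean a strictly increasing $C^1$ map $\chi:U\to\R$ with $\chi'>0$.

\begin{defn}
We write $\vcost V\leq d$ if the following holds for every open set $U_0$ with compact closure in $U$. For all small real $\varepsilon$ there is a map $f_\varepsilon:U_0\to\R$ with $\cost f_\varepsilon\leq d$, such that
\[
f_\varepsilon=\id+\varepsilon V+o(\varepsilon)\qquad\text{uniformly on }U_0.
\]
\end{defn}

\begin{lem}\label{lem7}
The following statements hold.
\begin{itemize}
\item[(i)] For real $\mu,\nu$, we have $\vcost(\mu V+\nu W)\leq\vcost V+\vcost W$.
\item[(ii)] If $U=U_1\cup U_2$ with open sets $U_1<U_2$, then
\[
\vcost V\leq\vcost V|_{U_1}+\vcost V|_{U_2}+16.
\]
\item[(iii)] If $\chi$ is an embedding, then $\vcost\chi^*V\leq\vcost V+\cost\chi+\cost\chi^{-1}$.
\item[(iv)] Let $G$ be a polynomial of degree at most $M$. Let $\chi_1,\dots,\chi_J$ be embeddings of $U$ with
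\[
\chi_1(U)<\dots<\chi_J(U),
\]
and suppose that each $\chi_j$ and each $\chi_j^{-1}$ has cost at most $k$. Then
\[
\vcost\Big(\sum_{j=1}^J\chi_j^*G\Big)\leq2M+10+J(2k+4).
\]
In particular, $\vcost G\leq 2M+C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U_0$ be given. Choose an open set $U_0'$, with compact closure in $U$, that contains $\overline{U_0}$.

For (i), compose the maps for $V$ and $W$ on $U_0'$, with parameters $\mu\varepsilon$ and $\nu\varepsilon$. For (ii), the two parts of $\overline{U_0}$ are at positive distance from each other. Their images therefore remain ordered for small $\varepsilon$, and Lemma \ref{lem5}(ii) applies. For (iii), use $\chi^{-1}\circ f_\varepsilon\circ\chi$.

(iv) Put $e_\varepsilon(u)=u+\varepsilon G(u)$ and
\[
f_\varepsilon=(\chi_J^{-1}\circ e_\varepsilon\circ\chi_J)\circ\dots\circ(\chi_1^{-1}\circ e_\varepsilon\circ\chi_1).
\]
For small $\varepsilon$, each factor keeps the points coming from $U_0$ inside $U_0'$. Moreover
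\[
f_\varepsilon=\id+\varepsilon\sum_{j=1}^J\chi_j^*G+o(\varepsilon)\qquad\text{uniformly on }U_0.
\]

Choose $\tau_0<\dots<\tau_J$ with $\chi_j(\overline{U_0'})\subset(\tau_{j-1},\tau_j)$. On $[\tau_0,\tau_J]$ consider the pair
\[
(a,b)=(-1-\varepsilon G',\,-1),
\]
which is negative for small $\varepsilon$. Let $u\in(\tau_{j-1},\tau_j)$. The trajectory with value $u-\tau_{j-1}$ at time $\tau_{j-1}$ vanishes at time $u$. It has value $e_\varepsilon(u)-e_\varepsilon(\tau_j)$ at time $\tau_j$.

For $1\leq j<J$, apply at time $\tau_j$ the map
\[
Y\longmapsto\chi_{j+1}\big(\chi_j^{-1}(Y+e_\varepsilon(\tau_j))\big)-\tau_j,
\]
whose cost is at most $2k+4$. Precede the resulting composition by $y\mapsto\chi_1(y)-\tau_0$, and follow it by $Y\mapsto\chi_J^{-1}(Y+e_\varepsilon(\tau_J))$. Each of these two maps has cost at most $k+2$, and the total is exactly $f_\varepsilon$. Parts (i) and (iii) of Lemma \ref{lem5} give the bound.

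The last assertion is the case $J=1$, $\chi_1=\id$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix an integer $D\geq3$, and let
\[
I_j=\Big(\frac{(2j-2)\pi}{D},\frac{(2j-1)\pi}{D}\Big),\qquad U=\bigcup_{j=1}^DI_j,\qquad \sigma(\theta)=-\cos D\theta.
\]
The function $\sigma$ is elementary on each $I_j$ and maps it increasingly onto $(-1,1)$. Given a vector field $V$ on $U$, its {\em profile on $I_j$} is the function $V_j$ on $(-1,1)$ determined by $V=\sigma^*V_j$ on $I_j$. Since $\sigma'>0$ on $U$, a field and its profile have the same sign at corresponding points.

The first proposition shows that a function with about $D^2$ zeros differs from a polynomial of degree $D+1$ by a field of small cost, on all the intervals at once.

\begin{prop}\label{prop1}
There exist
\begin{itemize}
\item a polynomial $G$ of degree at most $D+1$,
\item a smooth function $F$ on $(-1,1)$ with exactly $D^2-1$ zeros, all simple, and
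\item a vector field $\Lambda$ on $U$ with $\vcost\Lambda\leq CD$,
\end{itemize}
such that the profile of $\Lambda$ on every $I_j$ is $G-F$.
\end{prop}

\begin{proof}
Let $N=D^2$. Let $\Pi(x)$ be $x^2-1$ times the Chebyshev polynomial of the second kind of degree $N-1$. Then $\deg\Pi=N+1$ and
\begin{align}\label{eq5}
\Pi(\cos\phi)=-\sin\phi\,\sin N\phi,\qquad \Pi(\cosh\xi)=\sinh\xi\,\sinh N\xi.
\end{align}
In particular, $\Pi$ has exactly $N-1$ zeros in $(-1,1)$, and they are simple. Define
\[
\kappa=\frac{2}{1-\cos(\pi/D)},\qquad x(\theta)=\kappa(1-\cos\theta)-1,\qquad \Phi(\theta)=\frac{\Pi(x(\theta))}{x'(\theta)}\quad(\theta\notin\pi\mathbb Z).
\]
The function $x$ maps $(0,\pi/D)$ diffeomorphically onto $(-1,1)$, and $x>1$ on $(\pi/D,2\pi-\pi/D)$.

\smallskip
{\em The sum of all translates of $\Phi$.} The function
\[
E(\theta)=\Phi(\theta)\sin D\theta=\Pi(x(\theta))\,\frac{\sin D\theta}{\kappa\sin\theta}
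\]
is an even trigonometric polynomial of degree at most $N+D$. Summing its translates by the multiples of $2\pi/D$ removes all frequencies not divisible by $D$. Hence
\[
D\sum_{l=0}^{D-1}E\Big(\theta+\frac{2\pi l}{D}\Big)=G(\sigma(\theta))
\]
for a polynomial $G$ of degree at most $(N+D)/D=D+1$. The derivative $\sigma'=D\sin D\theta$ is invariant under these translations. Dividing by it gives
\begin{align}\label{eq6}
\sum_{l=0}^{D-1}\Phi\Big(\theta+\frac{2\pi l}{D}\Big)=\sigma^*G\qquad\text{on }U.
\end{align}

\smallskip
{\em The oscillating term.} On each $I_j$, exactly one of the arguments $\theta+2\pi l/D$ lies in $(0,\pi/D)$ modulo $2\pi$. Call the corresponding term of \eqref{eq6} {\em special}. Its profile is the function $F$ defined by
\[
F(\sigma(\vartheta))=D\,E(\vartheta),\qquad 0<\vartheta<\pi/D,
\]
which does not depend on $j$. It is $\Pi(x(\vartheta))$ times a smooth positive function. So $F$ has exactly $N-1$ zeros, all simple.

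Let $\Lambda_l$ be the $l$-th term of \eqref{eq6}, replaced by $0$ on the interval where it is special, and let $\Lambda=\sum_l\Lambda_l$. By \eqref{eq6}, the profile of $\Lambda$ on every $I_j$ is $G-F$.

\smallskip
{\em The cost of the other terms.} On each of the intervals $(\pi/D,\pi)$ and $(\pi,2\pi-\pi/D)$, put
\[
\xi(\theta)=\arccosh x(\theta),\qquad \chi_\pm(\theta)=e^{\pm N\xi(\theta)}.
\]
By \eqref{eq5},
\[
\Phi=\frac{\sinh N\xi}{\xi'}=-\frac N2\Big(\frac1{\chi_+'}+\frac1{\chi_-'}\Big)=-\frac N2\big(\chi_+^*1+\chi_-^*1\big).
\]
Up to sign, each $\chi_\pm$ is an increasing composition of three elementary functions. By Lemmas \ref{lem6} and \ref{lem7}, we have $\vcost\Phi\leq C$ on each of the two intervals, with $C$ independent of $N$ and $D$. The same holds for translates of $\Phi$.

Now fix $l$. Each interval $I_j+2\pi l/D$ is contained in one of the six intervals
\[
2\pi k+(0,\pi/D),\qquad 2\pi k+(\pi/D,\pi),\qquad 2\pi k+(\pi,2\pi-\pi/D),\qquad k=0,1.
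\]
So $U$ splits into at most six ordered open sets. On each of them, $\Lambda_l$ is either $0$ or a field of the type just treated. Lemma \ref{lem7}(ii) gives $\vcost\Lambda_l\leq C$, and hence $\vcost\Lambda\leq CD$.
\end{proof}

We now have to produce the polynomial on all $D$ intervals. Doing so separately on each interval would cost order $D^2$. The next proposition reduces this to order $D$. In exchange, it yields the derivative of the polynomial, with a different positive weight on each interval. For $0<h<1$, put
\[
h_j=h^{D+1-j},\qquad j=1,\dots,D.
\]
In what follows, the constants in $O(\cdot)$ may depend on $D$, $G$ and $F$, but not on $h$.

\begin{prop}\label{prop2}
Let $G$ be any polynomial of degree at most $M$. For all small $h>0$ there is a vector field $V^h$ on $U$ with $\vcost V^h\leq C(M+D)$ whose profile on $I_j$ is
\[
h_j\big(G'+O(h)\big),
\]
uniformly on $(-1,1)$.
\end{prop}

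\begin{proof}
Set
\[
\delta=\frac1{4(D+1)},\qquad \rho=\frac4\delta,\qquad p_j=-3+4j\delta\in(-3,-2),
\]
and take $h<\delta$. We first move the intervals to widely separated scales. Define
\[
s(\theta)=\rho^j\big(\sigma(\theta)-p_j\big)\qquad\text{for }\theta\in I_j.
\]
The image $W_j=s(I_j)$ lies in $(\rho^j,4\rho^j)$, so $W_1<\dots<W_D$. Thus $s$ is an embedding of $U$ onto $W=\bigcup_jW_j$. By Lemmas \ref{lem5}(ii) and \ref{lem6}, both $s$ and $s^{-1}$ have cost at most $CD$.

Let $y_j(z)=p_j+\rho^{-j}z$. This affine map has two properties:
\begin{align}\label{eq7}
y_j\circ s=\sigma\ \text{ on }I_j,\qquad\qquad y_j(W_i)\subset(p_j,p_j+\delta)\ \text{ for }i<j.
\end{align}
Define the polynomials
\[
R_j(z)=\rho^j\big[G(y_j(z)+h_j)-G(y_j(z))\big],\qquad R=\sum_{j=1}^DR_j.
\]
Their degrees are at most $M$, so $\vcost R\leq 2M+C$.

On $W_i$ we want to remove from $R$ the terms with $j>i$. By \eqref{eq7}, these terms evaluate $G$ only on short, pairwise disjoint intervals, so Lemma \ref{lem7}(iv) can be used. For $0\leq\eta<\delta$, define $\chi_{j,\eta}:W\to\R$ by
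\[
\chi_{j,\eta}(z)=
\begin{cases}
y_j(z)+\eta,& z\in W_1\cup\dots\cup W_{j-1},\\[2pt]
p_j+2\delta+\dfrac{\delta z}{4\rho^D},& z\in W_j\cup\dots\cup W_D.
\end{cases}
\]
The first piece takes values in $(p_j,p_j+2\delta)$, and the second in $(p_j+2\delta,p_j+3\delta)$. So $\chi_{j,\eta}$ is an embedding with at most two affine pieces, and both it and its inverse have cost at most $C$.

Since $p_{j+1}=p_j+4\delta$, the images are ordered by $j$, whatever the values of $\eta$. By Lemma \ref{lem7}(i) and (iv), the field
\[
Z=\sum_{j=1}^D\chi_{j,h_j}^*G-\sum_{j=1}^D\chi_{j,0}^*G
\]
satisfies $\vcost Z\leq C(M+D)$. On $W_i$, the two terms with index $j$ cancel when $j\leq i$. When $j>i$, their difference is $R_j$. Therefore
\[
R-Z=\sum_{j\leq i}R_j\qquad\text{on }W_i.
\]

Put $V^h=s^*(R-Z)$. By Lemma \ref{lem7}, $\vcost V^h\leq C(M+D)$. By \eqref{eq7}, the profile of $V^h$ on $I_i$, at a point $\zeta\in(-1,1)$, is
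\[
G(\zeta+h_i)-G(\zeta)+\rho^{-i}\sum_{j<i}R_j\big(\rho^i(\zeta-p_i)\big).
\]
The first difference equals $h_i(G'(\zeta)+O(h))$. For $j<i$, we have $R_j=O(h_j)$ on bounded sets, and $h_j\leq h\,h_i$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $G$, $F$ and $\Lambda$ from Proposition \ref{prop1}. Let $V^h$ be given by Proposition \ref{prop2} for this $G$, with $M=D+1$. We subtract from $V^h$ a difference of $\Lambda$ that carries the same weights $h_j$.

Choose $\beta<1$ such that all zeros of $F$ lie in $(-\beta,\beta)$, and let
\[
U'=\{\theta\in U:|\sigma(\theta)|<\beta\}.
\]
For $h<(1-\beta)/2$, define an embedding $\psi:U'\to U$ by
\[
\psi(U'\cap I_j)\subset I_j,\qquad \sigma\circ\psi=\sigma+h_j\ \text{ on }U'\cap I_j.
\]
On each of its $D$ pieces, $\psi$ is a composition of two elementary functions. So $\psi$ and $\psi^{-1}$ have cost at most $CD$. The profile of $\psi^*\Lambda$ on $U'\cap I_j$ is $(G-F)(\zeta+h_j)$.

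Consider on $U'$ the vector field
\[
X=V^h-\psi^*\Lambda+\Lambda.
\]
By Lemma \ref{lem7}, $\vcost X\leq CD$. Its profile on $U'\cap I_j$ is
\begin{align}\label{eq8}
h_j\big(G'-(G-F)'+O(h)\big)=h_j\big(F'+O(h)\big),
\end{align}
uniformly on $(-\beta,\beta)$.

At the $D^2-1$ consecutive simple zeros of $F$, the derivative $F'$ is non-zero and has alternating signs. Fix $h$ so small that \eqref{eq8} has the sign of $F'$ at these zeros, for every $j$. Then $X$ changes sign at least $D^2-2$ times in each $I_j$. Hence there are points $\theta_0<\dots<\theta_r$ in $U'$, with
\[
r=D(D^2-2),
\]
at which $X$ is non-zero with alternating signs.

By the definition of $\vcost$, for small $\varepsilon>0$ there is a map $f_\varepsilon$ of cost at most $CD$ for which the numbers $f_\varepsilon(\theta_i)-\theta_i$ are non-zero with alternating signs. Fix such an $\varepsilon$. Realize $f_\varepsilon$ on $\{\theta_0,\dots,\theta_r\}$ by a system of degree at most $CD$, with error less than $\min_i|f_\varepsilon(\theta_i)-\theta_i|$.

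Lemma \ref{lem3} now gives an Abel equation with $D(D^2-2)$ alternations and coefficients in $\T_{C_0D}$, where $C_0$ is an absolute positive integer. The parameters were chosen in the order $h$, $\varepsilon$, the system, $\lambda$, and none of these choices affects the degree.

For $n\geq3C_0$, take $D=\lfloor n/C_0\rfloor$. For the finitely many smaller $n$, use $\dot x=x$, which has one alternation. We conclude that there is an absolute constant $c_0>0$ with the following property:
\begin{align}\label{eq9}
\begin{split}
&\text{for every $n\geq1$, some Abel equation with coefficients in $\T_n$}\\
&\text{has at least $c_0n^3$ alternations.}
\end{split}
\end{align}
The theorem follows from Lemma \ref{lem1}.
\end{proof}

\section{Application to generalized Abel equations}

We now trade trigonometric degree for degree in $x$. Close to the curve $x=\cos\nu t$, a power of $x$ can stand in for the same power of $\cos\nu t$.

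\begin{lem}\label{lem8}
Let $m\geq3$ and $\nu\geq1$. If an Abel equation with coefficients in $\T_{(m-2)\nu}$ has $r$ alternations, then so has some equation \eqref{eq1} with coefficients in $\T_{4\nu}$.
\end{lem}

\begin{proof}
For $j>\nu$ we have $|j-2\nu|<j$ and
\[
e^{ijt}=2\cos(\nu t)\,e^{i(j-\nu)t}-e^{i(j-2\nu)t}.
\]
By induction on $j$, this gives $\T_{(k+1)\nu}=\cos(\nu t)\,\T_{k\nu}+\T_\nu$ for $k\geq1$. Hence, if the given equation is $\dot z=\sum_{i=0}^3c_i(t)z^i$, we can write
\[
c_i(t)=F_i(t,\cos\nu t),\qquad F_i(t,x)=\sum_{k=0}^{m-3}q_{ik}(t)x^k,\qquad q_{ik}\in\T_\nu.
\]
For $\delta>0$, consider
\[
\dot x=-\nu\sin\nu t+\delta\sum_{i=0}^3F_i(t,x)\Big(\frac{x-\cos\nu t}{\delta}\Big)^i.
\]
This equation has degree at most $m$ in $x$, and its coefficients lie in $\T_{4\nu}$. The increasing periodic substitution $x=\cos\nu t+\delta z$ turns it into
\[
\dot z=\sum_{i=0}^3F_i(t,\cos\nu t+\delta z)\,z^i.
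\]
As $\delta\to0$, the right-hand side converges to that of the given equation, uniformly on compact sets. So the $r$ alternations persist for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\nu=\lfloor n/4\rfloor$. Since $m-2\geq m/3$ and $\nu\geq n/7$, we have $(m-2)\nu\geq mn/21$. By \eqref{eq9} and Lemma \ref{lem8}, some equation \eqref{eq1} with coefficients in $\T_n$ has at least $c_0(mn/21)^3$ alternations. Lemma \ref{lem1} gives the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply the preceding proof with $m-1\geq3$ in place of $m$. It gives an equation of degree at most $m-1$ in $x$ with at least $c_0((m-1)n/21)^3$ alternations.

Add $\mu x^m$ to its right-hand side, with $\mu>0$ so small that the alternations persist. The substitution $x=\mu^{-1/(m-1)}z$ makes the leading coefficient equal to $1$ and keeps all coefficients in $\T_n$. Finally, apply Lemma \ref{lem1}, which changes only the constant term. Since $m-1\geq3m/4$, the corollary follows.
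\end{proof}

\end{document}
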